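\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\pf}{\noindent{\em Proof} --- }
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\def\<{\langle} \def\>{\rangle}

\title{Covariant Hamiltonian formalism for arbitrary Lagrangians:
the Lepage--Dedecker theory without the Legendre Correspondence Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}{\bf Abstract}\end{center}
The Lepage--Dedecker theory turns a variational problem for $n$-dimensional submanifolds of an $(n+k)$-dimensional manifold $\N$ into a Hamilton equation on $\Lambda^nT^*\N$. H\'elein and Kouneiher proved the equivalence of the two problems under their Legendre Correspondence Hypothesis. We show that for $n,k\geq 2$ every smooth Lagrangian has an equivalent Hamilton equation on an open subset of $\Lambda^nT^*\N$. On fiber bundles the Legendre transform can be made global as soon as $nk\geq 9$ (over compact sets if $nk=10$ and $\N$ is compact), whereas characteristic classes may prevent this if $nk\leq 8$. We also determine when the Hamiltonian can be chosen free of constraints.

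\section{Introduction}
\subsection{Presentation}
Consider an action $\int L(x,u,du)\,dx$ for maps $u:\R^n\to\R^k$. The theory of de Donder \cite{dD} and Weyl \cite{We} replaces the velocities $v^i_\mu=\partial_\mu u^i$ by the momenta $\partial L/\partial v^i_\mu$. This requires the Hessian of $L$ in $v$ to be invertible, which already fails for the Maxwell and Dirac fields. Since Carath\'eodory \cite{Ca} and Lepage \cite{Le} it is known that other choices exist when $n,k\geq2$, because one may attach a momentum to every minor of $v$.

Dedecker \cite{D1} gathered all these momenta in the bundle $\Lambda^nT^*\N$, where $\N$ is the manifold containing the graph of $u$. A velocity is then a decomposable $n$-vector $z$, normalized by a volume form $\omega$. It corresponds to a momentum $p$ when it is a critical point of
\[
W(z,p):=\<z,p\>-L(z).
\]
H\'elein and Kouneiher \cite[Theorems 2.1 and 2.2]{HK} proved that the variational problem is equivalent to the Hamilton equation
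\begin{equation}\label{ham}
X\iN\Omega=(-1)^nd\HH ,
\end{equation}
where $\Omega$ is the canonical $(n+1)$-form, $\HH$ is the critical value of $W$, and $X$ is an $n$-vector tangent to the unknown submanifold, called a {\bf Hamiltonian $n$-curve}. They assume the {\em Legendre Correspondence Hypothesis}: for $p$ in a suitable subbundle $\M$, the critical set of $W(\cdot,p)$ is a connected submanifold cut out by certain linear equations. If $\M$ is open, this set must be a single point. For some Lagrangians no choice of $\M$ satisfies the hypothesis (Example 1). Our purpose is to dispense with it.

The idea that the additional momenta can cure a degenerate Lagrangian goes back to Dedecker \cite{D2}, and it is illustrated in \cite{HK} for $n=k=2$. The closest general result we know is due to Krupkov\'a and Smetanov\'a \cite{KS}, who regularize locally the Lagrangians of degree at most two in $v$ by adding $2\times2$ minors. Other treatments of singular Lagrangians change the phase space: they keep the velocities as variables \cite{SR,EL}, or they use a coisotropic embedding \cite{Sc,dL}. Here we stay with equation (\ref{ham}) on open subsets of $\Lambda^nT^*\N$.

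Our starting point is that (\ref{ham}) has no solution through $p$ unless the $n$-vector $\partial\HH/\partial p$ is decomposable. So $\HH$ has to agree with $W$ only at such points. Let $D$ be the bundle of decomposable $n$-vectors $z$ with $\omega(z)=1$.

\begin{defi}\label{def}
Let $\M\subset\Lambda^nT^*\N$ be open and invariant under $p\mapsto p+s\omega$, and let $\HH:\M\to\R$ be a smooth function with $\HH(p+s\omega)=\HH(p)+s$.
\begin{enumerate}
\item[(i)] $\HH$ is {\bf admissible} for $L$ if, whenever $z=\partial\HH/\partial p\,(p)$ is decomposable, the function $\Phi:=\HH-W$ on $D\times_\N\M$ vanishes at $(z,p)$ together with its differential.
\item[(ii)] A {\bf Legendre transform} of $\HH$ over an open set $\U\subset D$ is a smooth map $\sigma:\U\to\M/\R\omega$ such that $(\partial\HH/\partial p)(\sigma(z))=z$.
\end{enumerate}
\end{defi}

In Section 2 we check that the equivalence theorems of \cite{HK} hold for admissible functions, and we prove our main result (Theorem \ref{main}): {\em if $n,k\geq2$, every smooth Lagrangian on every $(\N,\omega)$ has an admissible Hamiltonian with a Legendre transform near each point of $D$.} This is false if $n=1$ or $k=1$. The construction extends $L$ to non decomposable $n$-vectors, a setting also used in \cite{GGU}. The difficulty is to exclude spurious solutions.

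In Section 3 we ask for a Legendre transform over the whole of $D$, mainly when $\omega$ is decomposable, as it is on a fiber bundle. The threshold is $nk\geq9$. Above it all closed critical submanifolds lift globally to Hamiltonian $n$-curves (Theorem \ref{glob}). Below it there is a counterexample for each pair $(n,k)$ (Theorem \ref{obs}). Two points are not settled. If $nk=10$ and $\N$ is compact, we obtain a transform over each compact subset of $D$, but not a single one over $D$. If $\omega$ is not decomposable, our global result leaves out finitely many pairs $(n,k)$.

The Hamiltonians so obtained are not canonical, and the decomposability of $\partial\HH/\partial p$ may confine the solutions to a proper subset of $\M$. In Section 4 we determine when this constraint can be avoided. The answer rests on a known property of the dual varieties of Grassmannians \cite{KM,Se}. It confirms the generic non degeneracy suggested in \cite{HK}, except when one of $n,k$ equals $2$ and the other is odd. In that case we list all the exceptions.

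\subsection{Notations}
As in \cite{HK}, $\N$ has dimension $n+k$, $\omega$ is a closed nowhere vanishing $n$-form on $\N$, and a Lagrangian is any smooth function $L:D\to\R$. The action of an oriented immersed submanifold $G$ with $\omega_{|G}>0$ is ${\cal L}[G]=\int_GL(z_G)\,\omega$, where $z_G\in D$ is tangent to $G$. We denote by $\theta$ the tautological $n$-form on $\Lambda^nT^*\N$, so that $\Omega=d\theta$. The symbol $\partial$ denotes derivatives along the fibers over $\N$.

The manifold $D$ is a closed submanifold of the affine bundle ${\cal A}:=\{Z\in\Lambda^nT\N/\ \omega(Z)=1\}$. Let $E$ be the vector bundle directing ${\cal A}$. Then $E^*=\Lambda^nT^*\N/\R\omega$, and $\bar p\in E^*$ is the class of $p$. For $z\in D$ above $q\in\N$, let $T_z\subset E_q$ be the tangent space to the fiber $D_q$ and $T_z^\perp\subset E_q^*$ its annihilator. Their dimensions are $nk$ and $c:=\binom{n+k}{n}-nk-1$. The (enlarged) {\bf pseudofiber}, taken modulo $\omega$, is the affine space
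\[
P(z):=\{\bar p\in E_q^*/\ \bar p_{|T_z}=\partial L(z)\},
\]
which is directed by $T_z^\perp$. For $\bar p\in P(z)$, let $A(z,\bar p)$ be the Hessian of $W(\cdot,p)$ at its critical point $z$. A {\bf Legendre section} over $\U\subset D$ is a smooth map $\sigma:\U\to E^*$ with $\sigma(z)\in P(z)$. Differentiating this condition gives
\begin{equation}\label{dsig}
\<u',\partial\sigma(u)\>=-A(z,\sigma(z))(u,u'),\qquad u,u'\in T_z .
\end{equation}

Parametrize the $n$-planes near $z$ as graphs of $k\times n$ matrices $v$. An element of $T_z^\perp$ has a representative which vanishes on $z$, and these representatives are the linear combinations of the minors of $v$ of order at least $2$. Hence, as $\bar p$ runs over $P(z)$, {\em the Hessian $A(z,\bar p)$ runs over a coset of the space $R$ spanned by the $2\times 2$ minors}. We set $\rho:=\dim R=\binom n2\binom k2\leq c$. For $n,k\geq2$ one has $\rho\geq nk-3$, and $\rho\geq nk$ if $nk\geq9$.

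If $\omega$ is decomposable, its kernel $V\subset T\N$ has rank $k$, and we choose a complement $S$. Then $D$ is identified with the vector bundle $T:={\rm Hom}(S,V)$. We write $z=(1,v,m(v))$, where $m(v)$ collects the minors of order at least $2$, and $p=(e,\pi,r)$, so that
\[
W=e+\pi\cdot v+r\cdot m(v)-L(v).
\]
The momenta $r$ which involve only $2\times2$ minors form a bundle $R\simeq\Lambda^2S\otimes\Lambda^2V^*$ over $\N$. For $r\in R$ we denote by $\hat r:T\to T^*$ the Hessian of $r\cdot m$. All vector bundles are given Euclidean metrics.

\section{Admissible Hamiltonian functions}
\subsection{Hamilton equations}
Let $\Gamma\subset\M$ be an oriented $n$-dimensional submanifold with $\omega_{|\Gamma}>0$. Let $G$ be its projection to $\N$, and set ${\cal I}[\Gamma]:=\int_\Gamma\theta-\HH\omega$.

\begin{theo}\label{equiv}
Let $\HH$ be admissible for $L$.
\begin{enumerate}
\item[(i)] $\Gamma$ is a critical point of ${\cal I}$ if and only if $G$ is a critical point of ${\cal L}$ and $\partial\HH/\partial p=z_G$ along $\Gamma$.
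\item[(ii)] The Hamiltonian $n$-curves are the critical points of ${\cal I}$ on which $\HH$ is locally constant.
\item[(iii)] Let $\sigma$ be a Legendre transform over $\U$, let $G$ be a critical point of ${\cal L}$ with $z_G\in\U$, and let $h\in\R$. Then $\{p/\ \bar p\in\sigma(z_G),\ \HH(p)=h\}$ is a Hamiltonian $n$-curve above $G$.
\end{enumerate}
\end{theo}
\pf We follow \cite{HK}. Since $\theta_{|\Gamma}=\<z_G,p\>\,\omega$, we have
\[
{\cal I}[\Gamma]={\cal L}[G]-\int_\Gamma\Phi(z_G,p)\,\omega .
\]
Stationarity under vertical variations means $\partial\Phi/\partial p=0$, that is $\partial\HH/\partial p=z_G$. When this holds, $\Phi$ and $d\Phi$ vanish at the points $(z_G,p)$, so the last integral is stationary under all variations. Every variation of $G$ lifts to $\Gamma$, which proves (i).

The first variation of ${\cal I}$ along $\xi$ is $\int_\Gamma\xi\iN(\Omega-d\HH\wedge\omega)$. If $d\HH_{|\Gamma}=0$ and $X$ is tangent to $\Gamma$ with $\omega(X)=1$, then $X\iN(d\HH\wedge\omega)=(-1)^nd\HH$, so that criticality is equivalent to (\ref{ham}). Conversely, (\ref{ham}) evaluated on the vertical vector $\omega$ gives $\omega(X)=1$, and evaluated on $T\Gamma$ it gives $d\HH_{|\Gamma}=0$. This proves (ii), and (iii) follows. \bbox

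\subsection{From Legendre sections to Hamiltonian functions}
A Legendre transform of an admissible function is a Legendre section, because $\partial\Phi/\partial z=0$. It is also an embedding, since it has a smooth left inverse. We are going to prove the converse, with no assumption on the rank of $A$. We need a lemma on Lagrangian subbundles.

Let $F$ be a Euclidean vector bundle with a metric connection $\nabla$. Write the elements of $F\oplus F$ as $(w,x)$, and use the symplectic form $\<w,x'\>-\<w',x\>$. On the total space of a Lagrangian subbundle $Y\subset F\oplus F$ consider the $1$-form
\begin{equation}\label{beta}
\beta:=\tfrac12\left(\<w,\nabla x\>-\<x,\nabla w\>\right).
\end{equation}
It vanishes on the fibers of $Y$. So its value at $y\in Y$ is the pull-back of a covector $\beta_y$ on the base, and $\beta_y$ is quadratic in $y$.

\begin{lemm}\label{flat}
Every Lagrangian subbundle $Y^0\subset F\oplus F$ has a Lagrangian complement $Y$ such that $\beta_y=0$ at all points $y\in Y$ where $w=0$.
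\end{lemm}
\pf Set $y=x+iw\in F\otimes\mathbb C$ and extend $\<\cdot,\cdot\>$ bilinearly. The Lagrangian subspaces are the sets $\{y=C\bar y\}$, where $C$ is unitary and symmetric. Two of them are transversal if the difference of their operators is invertible. Let $C_0$ correspond to $Y^0$, and define $Y$ by
\[
C:=f(C_0),\qquad f(\zeta):=-\zeta\exp\tfrac12(\zeta-\zeta^{-1}).
\]
We have $f(e^{it})=-e^{i(t+\sin t)}$. So $f$ preserves the unit circle and has no fixed point on it. Hence $C$ is unitary and symmetric, and $Y$ is transversal to $Y^0$.

On the circle $f$ takes the value $1$ only at $\zeta=-1$, and $f'(-1)=0$. Thus $C-1=(C_0+1)\,g(C_0)\,(C_0+1)$ with $g$ holomorphic on $\mathbb C\setminus\{0\}$. At a point of $Y$ where $w=0$ we have $Cx=x$, hence $(C_0+1)x=0$, hence $\<x,(\nabla C)x\>=0$. Differentiate $y=C\bar y$ at this point and pair the result with $x$. We get $\<x,\nabla y\>=\<x,\nabla\bar y\>$, that is $\<x,\nabla w\>=0$. Therefore $\beta_y=0$. \bbox

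\begin{theo}\label{ext}
A Legendre section $\sigma:\U\to E^*$ is a Legendre transform of some admissible Hamiltonian if and only if it is an embedding.
\end{theo}
\pf It remains to prove that the condition is sufficient.

\noindent{\em Step 1 --- extension of $L$.} Identify $E^*$ with $E$ by the metric. Then $F_z:=T_z^\perp$ is the orthogonal complement of $T_z$ in $E_q$. We give the bundle $F\to D$ a metric connection. The map $(z,w)\mapsto z+w$ identifies a neighbourhood of the zero section of $F$ with a neighbourhood of $D$ in ${\cal A}$. We work in this neighbourhood, where $z+w$ is decomposable only if $w=0$. For $z\in\U$ set
\[
\tilde L(z+w):=L(z)+\<w,\sigma(z)\>.
\]
Then $\partial\tilde L(z)=\sigma(z)$. So the symmetric operator $B_z:=\partial^2\tilde L(z)$ on $E_q$ restricts to $\partial\sigma$ on $T_z$, and this restriction is injective. Define
\[
Y^0_z:=\{(w,x)\in F_z\oplus F_z/\ \exists u\in T_z,\ B_z(u+w)+x=0\}.
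\]
This is the image of the $c$-dimensional space $(B_zT_z)^\perp$ under the injective map $u+w\mapsto(w,-B_z(u+w))$. It is isotropic because $B_z$ is symmetric. Hence $Y^0$ is a smooth Lagrangian subbundle over $\U$. Let $Y$ be the complement given by Lemma \ref{flat}.

\noindent{\em Step 2 --- definition of $\HH$.} For $y=(z,w,x)\in Y$ near the zero section, set
\[
Z(y):=z+w,\qquad \psi(y):=\tilde L(z+w)+\tfrac12\<w,x\>,
\]
\[
\alpha(y):=d\tilde L+\<x,\nabla w\>+\beta_y\ \in T^*_{Z(y)}{\cal A}.
\]
In the last formula $\nabla w$ is the connection form of $F$, and $\beta_y$ is pulled back to $F$. By (\ref{beta}),
\begin{equation}\label{exact}
d\psi=\alpha\circ dZ .
\end{equation}
Let $\bar p(y)\in E^*$ be the restriction of $\alpha(y)$ to the fiber of ${\cal A}\to\N$. The map $\bar p:Y\to E^*$ commutes with the projections to $\N$, and it equals $\sigma$ on the zero section. Since $\beta_y$ is quadratic, its derivative along the fibers at a point of the zero section is
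\[
T_z\oplus Y_z\ni(u,w,x)\longmapsto B_z(u+w)+x .
\]
This linear map is injective, because $Y_z\cap Y_z^0=0$ and $B_z$ is injective on $T_z$. It is then bijective by dimension. So $\bar p$ is a local diffeomorphism along the zero section, and it embeds the zero section. It therefore maps a neighbourhood of the zero section diffeomorphically onto an open subset of $E^*$. Let $\M$ be the preimage of this subset in $\Lambda^nT^*\N$, and set
\[
\HH(p):=\<Z(y),p\>-\psi(y),\qquad\hbox{where }\bar p(y)=\bar p .
\]
Clearly $\HH(p+s\omega)=\HH(p)+s$.

\noindent{\em Step 3 --- admissibility.} Use a local frame of $\Lambda^nT\N$ in which $\omega$ is constant. Then $\alpha(y)=\<dZ,p\>+a\cdot dq$ for some coefficients $a$, and (\ref{exact}) gives
\[
d\HH=\<Z,dp\>-a\cdot dq .
\]
In particular $\partial\HH/\partial p=Z(y)$, so that $\sigma$ is a Legendre transform.

Suppose that $Z(y)$ is decomposable. Then $w=0$, so $\psi=L(z)$ and $\Phi(z,p)=0$. Moreover $\beta_y=0$ by Lemma \ref{flat}, and $\nabla w$ vanishes on the tangent spaces of the zero section. Hence $\alpha(y)$ restricts to $dL$ on the full tangent space of $D$ at $z$. Thus at $(z,p)$
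\[
dW=\<z,dp\>+\<dz,p\>-dL=\<z,dp\>-a\cdot dq=d\HH .
\]
\bbox

\subsection{Existence for an arbitrary Lagrangian}
Over compact sets the problem reduces to the zero Lagrangian, whose Legendre sections are the sections of $T^\perp$.

\begin{lemm}\label{sheets}
Let $\U_1,\U_2,\dots$ be relatively compact open subsets of $D$. Assume that each $\overline{\U_i}$ has a neighbourhood over which $T^\perp$ has a nowhere vanishing section $\tau_i$ which is an embedding into $E^*$. Then every Lagrangian has an admissible Hamiltonian with a Legendre transform over each $\U_i$.
\end{lemm}
\pf Let $\sigma_0$ be any Legendre section for $L$ over $D$. Then $\sigma_0+t\tau_i$ is also a Legendre section. As $t\to\infty$, $(\sigma_0+t\tau_i)/t$ tends to $\tau_i$ in the $C^1$ topology near $\overline{\U_i}$. So for large $t$ the section $\sigma_0+t\tau_i$ embeds $\overline{\U_i}$, and its norm is as large as we wish. By induction we choose the $t_i$ so that the images lie in pairwise disjoint shells $\{C_i<|\bar p|<C_{i+1}\}$. Apply Theorem \ref{ext} to each section and restrict the resulting function to its shell. Together these functions define $\HH$. \bbox

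Now let $n,k\geq2$ and $z_0\in D$. Choose a section $\tau$ of $T^\perp$ such that, for the zero Lagrangian, $A(z_0,\tau(z_0))$ is a single $2\times2$ minor. Its kernel $K$ has dimension $nk-4\leq c$. By (\ref{dsig}), the kernel of $\partial\tau$ at $z_0$ lies in $K$, and $\partial\tau$ maps $K$ into $T_{z_0}^\perp$. By adding to $\tau$ a section which vanishes at $z_0$, we can add to $\partial\tau$ any linear map $T_{z_0}\to T_{z_0}^\perp$. So we can make $\partial\tau$ injective, and $\tau$ is then a nowhere vanishing embedding near $z_0$. Countably many such neighbourhoods, suitably shrunk, cover $D$. Lemma \ref{sheets} and Theorem \ref{equiv} now give the following.

\begin{theo}\label{main}
Let $n,k\geq2$, and let $\N$, $\omega$ and $L$ be arbitrary. There exist an open set $\M\subset\Lambda^nT^*\N$ and an admissible Hamiltonian $\HH$ on $\M$ which has a Legendre transform near each point of $D$. In particular every Hamiltonian $n$-curve projects onto a critical point of ${\cal L}$, and every critical point of ${\cal L}$ is locally such a projection.
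\end{theo}

If $n=1$ or $k=1$ then $c=0$. By (\ref{dsig}), a Legendre transform can then exist only where $A$ is non degenerate, so the theorem fails for $L=0$.

\subsection{Some examples}
Both examples concern maps $\R^n\to\R^k$.

\medskip\noindent{\bf Example 1} --- {\em Failure of the Legendre Correspondence Hypothesis} --- Let $L=e^{|v|^2}\sin|v|^2$. For each $p$ the function $W+L$ is a polynomial in $v$. So $W(\cdot,p)$ has a sequence of local maxima whose values tend to $+\infty$. Under the hypothesis, $W(\cdot,p)$ would be constant on its critical set \cite[Lemma 2.1]{HK}. Hence no subbundle $\M$ satisfies it.

\medskip\noindent{\bf Example 2} --- {\em A Hamiltonian on the whole of $\Lambda^nT^*\N$} --- Let $n,k\geq2$ and $nk\geq9$. Since $c\geq nk$, there is a linear surjection $r\mapsto\varphi(r)$ onto the space of velocities. Let $r''$ be the orthogonal projection of $r$ on $\ker\varphi$. For any $L$ set
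\[
\HH:=e+\pi\cdot\varphi(r)+r\cdot m(\varphi(r))-L(q,\varphi(r))+\tfrac12|r''|^2 .
\]
Then $\Phi=W(\varphi(r),p)-W(v,p)+\frac12|r''|^2$. The equation $\partial\Phi/\partial p=0$ reads $v=\varphi(r)$ and $\varphi^*(\partial W/\partial v)+r''=0$. The two terms of the last equation are orthogonal, so both vanish, and then $\Phi=0$ and $d\Phi=0$. Thus $\HH$ is admissible. These equations determine $\bar p$ uniquely from $v$, so the Hamiltonian $n$-curves in a level set of $\HH$ are in bijection with the critical points of ${\cal L}$. In effect the higher momenta play here the role of the velocity variables of Skinner and Rusk \cite{SR}.

\section{Global Legendre transforms}
By Theorem \ref{ext} we have to find a Legendre section which embeds $D$. Except in Proposition \ref{gen}, $\omega$ is decomposable in this section. Every smooth fiber preserving map $r:T\to R$ then gives a Legendre section
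\begin{equation}\label{sec}
\sigma(v)=(\pi(v),r(v)),\qquad \pi(v)=\partial L(v)-\widehat{r(v)}\,v .
\end{equation}

\subsection{A linear criterion}
For $\lambda\in R$ and $b\in{\rm Hom}(T,R)$ we consider two conditions, of which the first implies the second:
\begin{enumerate}
\item[(a)] the map $\R\oplus T\ni(s,u)\mapsto(s\lambda+bu,\hat\lambda u)$ is injective;
\item[(b)] $\lambda\neq0$ and $\ker b\cap\ker\hat\lambda=0$.
\end{enumerate}

\begin{prop}\label{crit}
If there are sections $\lambda,b$ over $\N$ which satisfy {\rm(a)} everywhere, then every $L$ has an admissible Hamiltonian with a Legendre transform over $D$. If they satisfy only {\rm(b)}, then every $L$ has an admissible Hamiltonian with a Legendre transform over each relatively compact open subset of $D$.
\end{prop}
\pf Assume (a). We may replace $b$ by its projection orthogonal to $\lambda$. There is a continuous function $\kappa>0$ on $\N$ such that $|\hat\lambda u|\geq\kappa|u|$ for $u\in\ker b$. By a partition of unity choose a smooth function $t$ on $T$ such that $t(v)|\lambda|\geq|v|$ and
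\begin{equation}\label{dom}
\kappa\,t(v)>\|\widehat{bv}\|+\sup_{|v'|\leq|v|}\|\partial^2L(v')\| ,
\end{equation}
where $v'$ lies in the same fiber as $v$. Take $r(v):=t(v)\lambda+bv$ in (\ref{sec}).

Suppose that $\sigma(v)=\sigma(v')$ with $|v'|\leq|v|$, and set $u:=v-v'$. Since $b$ takes values orthogonal to $\lambda$, the equality $r(v)=r(v')$ gives $bu=0$. The equality $\pi(v)=\pi(v')$ then reads
\[
\partial L(v)-\partial L(v')=\big(t(v)\hat\lambda+\widehat{bv}\big)u ,
\]
and (\ref{dom}) forces $u=0$. In the same way $\partial\sigma(u)=0$ gives $bu=0$ and $\partial^2L(v)u=\widehat{r(v)}u$, hence $u=0$. Lastly $\sigma$ is proper, because $|r(v)|\geq|v|$. So $\sigma$ is an embedding and Theorem \ref{ext} applies.

Assume (b). Take $L=0$ and $r(v)=t\lambda+bv$ with $t$ constant, so that $r(v)=r(v')$ again gives $bu=0$. On a given compact set, (\ref{dom}) holds and $r\neq0$ for large $t$. The same argument shows that $\sigma$ is an injective immersion there. We conclude by Lemma \ref{sheets}, applied to an exhaustion of $D$. \bbox

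For instance, let $S$ and $V$ be trivial and $n,k\geq2$. Take for $\lambda$ a single minor. Since $nk-4\leq\rho-1$, there is a constant $b$ which maps $\ker\hat\lambda$ injectively into $\lambda^\perp$, and (a) holds. So {\em for maps between parallelizable manifolds a global Legendre transform can be obtained for all $L$ and all $n,k\geq2$}.

\subsection{The case $nk\geq9$}
In a fiber of $R\oplus{\rm Hom}(T,R)$, let ${\cal B}_a$ and ${\cal B}_b$ be the sets where (a) and (b) fail. They are closed, semialgebraic and invariant under the structure group.

\begin{lemm}\label{codim}
Let $n,k\geq2$ and $nk\geq9$. If $nk\neq10$ then ${\rm codim}\,{\cal B}_a>n+k$. If $nk=10$, so that $n+k=7$, then ${\rm codim}\,{\cal B}_a=7$ and ${\rm codim}\,{\cal B}_b=8$.
\end{lemm}
\pf By symmetry assume $n\leq k$. The locus $\lambda=0$ has codimension $\rho\geq nk>n+k$. Let $\gamma_j$ be the codimension of the set of $\lambda\neq0$ with $\dim\ker\hat\lambda=j\geq1$. For such a $\lambda$, condition (a) fails when the map $\ker\hat\lambda\to R/\R\lambda$ induced by $b$ is not injective. This contributes a stratum of codimension $\gamma_j+\rho-j$ to ${\cal B}_a$. The corresponding stratum of ${\cal B}_b$ has codimension $\gamma_j+\rho-j+1$.

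A nonzero $\lambda$ restricts on some $2\times2$ block of $v$ to a nonzero multiple of the determinant. So $j\leq nk-4$, and ${\rm codim}\,{\cal B}_a\geq\rho-nk+4$. If $n=2$, this bound exceeds $n+k$ by $(k^2-7k+4)/2$, which is positive for $k\geq7$. If $n\geq3$ and $k\geq4$, then $\rho\geq3nk/2$, and the excess is at least $((n-2)(k-2)+4)/2$.

Three pairs remain. For $n=2$, $\lambda$ is a skew form on $\R^k$. It has corank $i$ in codimension $\binom i2$, and then $j=2i$. For $n=k=3$, $\lambda$ is a $3\times3$ matrix paired with the cofactors of $v$, and it can be reduced to the form
\[
\lambda_1(v_2^2v_3^3-v^2_3v^3_2)+\lambda_2(v_1^1v_3^3-v^1_3v^3_1)+\lambda_3(v_1^1v_2^2-v^1_2v^2_1).
\]
This form has rank $9$, $6$ or $4$ according as $\lambda$ has rank $3$, $2$ or $1$. We obtain:
\[
\begin{array}{c|c|c|c}
(n,k)&\rho&(j,\gamma_j)&\gamma_j+\rho-j\\ \hline
(3,3)&9&(3,1),\ (5,4)&7,\ 8\\
(2,6)&15&(4,1),\ (8,6)&12,\ 13\\
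(2,5)&10&(2,0),\ (6,3)&8,\ 7
\end{array}
\]
The lemma follows. \bbox

The complement of a closed semialgebraic set of codimension $\gamma$ in a vector space is $(\gamma-2)$-connected. A bundle with this fiber therefore has a section over any complex of dimension at most $\gamma-1$. The section can be smoothed, since our conditions are open. Moreover a connected non compact $7$-manifold has the homotopy type of a complex of dimension at most $6$ \cite{Wh}. Hence Proposition \ref{crit} and Lemma \ref{codim} give the following.

\begin{theo}\label{glob}
Let $\N$ be connected, $\omega$ decomposable, $n,k\geq2$ and $nk\geq9$. Let $L$ be any Lagrangian.
\begin{enumerate}
\item[(i)] If $nk\neq10$ or if $\N$ is not compact, $L$ has an admissible Hamiltonian with a Legendre transform over the whole of $D$.
\item[(ii)] In the remaining case, $L$ has an admissible Hamiltonian with a Legendre transform over each relatively compact open subset of $D$.
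\end{enumerate}
In both cases every critical point of ${\cal L}$ which is a closed submanifold of $\N$ is the projection of a Hamiltonian $n$-curve.
\end{theo}
For the last assertion in case (ii), note that such a submanifold is compact.

When $\omega$ is not decomposable, general position settles all but finitely many pairs with $n,k\geq2$.

\begin{prop}\label{gen}
Let $\omega$ be arbitrary and assume $c>2nk+n+k$. (This holds if $n,k\geq4$, if $\min(n,k)=3$ and $\max(n,k)\geq5$, and if $\min(n,k)=2$ and $\max(n,k)\geq12$.) Then every $L$ has an admissible Hamiltonian with a Legendre transform over $D$.
\end{prop}
\pf Since $c>\dim D$, the bundle $T^\perp$ has a nowhere vanishing section. Adding a large function times this section to a Legendre section makes the latter proper, and properness is open in the Whitney topology. The component of $\partial\sigma$ in $T_z^\perp$ fails to be injective in codimension $c-nk+1>\dim D$. For $z\neq z'$ in one fiber, the vanishing of the component of $\sigma(z)-\sigma(z')$ in $T_z^\perp$ imposes $c$ conditions, on a space of pairs of dimension $2nk+n+k<c$. By the multijet transversality theorem \cite{GG}, a generic proper Legendre section is therefore an embedding. \bbox

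\subsection{Obstructions for $nk\leq8$}
\begin{theo}\label{obs}
For each of the pairs $(n,k)=(2,2),(2,3),(3,2),(2,4),(4,2)$ there are a non compact fiber bundle $\N$ over an oriented $n$-manifold and a compact subset of $D$ with the following property. No admissible Hamiltonian for $L=0$ has a Legendre transform over a neighbourhood of this subset.
\end{theo}
\pf The form $\omega$ is pulled back from the base. The compact set is the zero section of $T$ over a compact submanifold $B\subset\N$, to be chosen below. Since $\min(n,k)=2$, all Legendre sections have the form (\ref{sec}). Suppose that one of them is an embedding near this set. Put $\lambda:=r(0)$ and $b:=\partial r(0)$. Then $\partial\sigma(u)=(-\hat\lambda u,bu)$, so $b$ is injective on $\ker\hat\lambda$ at every point of $B$. As $\rho<nk$, $\lambda$ vanishes nowhere.

Identify bundles with their duals. Write $\{S,V\}=\{Q,U\}$ with $Q$ of rank $2$, and set $\ell:=\det Q$. Then $T\N\simeq Q\oplus U$, $T\simeq Q\otimes U$ and $R\simeq\Lambda^2U\otimes\ell$. So $\lambda$ is an $\ell$-valued $2$-form on $U$. If $K$ is its kernel, then $\ker\hat\lambda=Q\otimes K$. We use Stiefel--Whitney classes \cite{MS}.

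\medskip\noindent{\em First case --- $U$ has rank $2$.} Here $R\simeq\det T\N$, and $\lambda$ trivializes this bundle over $B$. This is impossible if $\N$ is the product of the base $\R^2$ with an open M\"obius band, and $B$ is the core circle of the band.

\medskip\noindent{\em Second case --- $U$ has rank $3$.} Let $\N$ be the product of $\R$ with the total space of the Hopf complex line bundle over $S^2$. It fibers over $S^2$ and over $S^2\times\R$. Let $B=S^2$ be the zero section, so that $w_2(T\N)_{|B}\neq0$. All real line bundles over $B$ are trivial. So $K\simeq\R$ and $R\simeq U$, and $b$ embeds $Q$ in $U$. Hence $T\N_{|B}\simeq Q\oplus Q\oplus\R$, whose class $w_2$ vanishes. This is a contradiction.

\medskip\noindent{\em Third case --- $U$ has rank $4$.} For $(n,k)=(4,2)$, let $\N$ be the product of the base $\mathbb CP^2$ with an open M\"obius band, and let $B=\mathbb CP^2\times S^1$. For $(n,k)=(2,4)$, let $B\to S^1$ be the mapping torus of the complex conjugation of $\mathbb CP^2$, and let $\N=B\times\R\to S^1\times\R$. In both cases $U$ is orientable over $B$, $Q\simeq\R\oplus\ell$, and $a:=w_1(\ell)$ satisfies $a^2=0$. Writing $w_i=w_i(U)$, we have
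\begin{equation}\label{num}
\<w_2(w_3+aw_2),[B]\>\neq0 .
\end{equation}
Indeed, in the first case $w_3=0$ and $aw_2^2\neq0$. In the second case $a=0$ and $TB\simeq U\oplus\R$. There $B$ is the Dold manifold $P(1,2)$, whose cohomology ring is $\mathbb Z_2[\xi,\eta]/(\xi^2,\eta^3)$, with $\deg\xi=1$ and $\deg\eta=2$, and whose total class is $(1+\xi)(1+\xi+\eta)^3$ \cite{Do}. So $w_2w_3=\xi\eta^2\neq0$.

Split $\lambda=\lambda^++\lambda^-$ according to $R=R^+\oplus R^-$, where $R^\pm=\Lambda^\pm U\otimes\ell$. The form $\lambda$ has rank $2$ exactly on $\Sigma:=\{|\lambda^+|=|\lambda^-|\}$. The injectivity of $(\hat\lambda,b)$ is an open condition, so we may multiply $\lambda^+$ by a generic constant close to $1$. By Sard's theorem $\Sigma$ is then a closed $4$-manifold, possibly empty, which bounds $B^-:=\{|\lambda^+|\leq|\lambda^-|\}$.

Over $\Sigma$ we have $U=K\oplus K'$ with $\det K\simeq\det K'\simeq\ell$, and in particular $K\otimes\ell\simeq K$. Therefore
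\[
R\simeq\R^2\oplus(K\otimes K'),\qquad Q\otimes K\simeq K\oplus K .
\]
Set $\chi:=w_2(K)$ and $\chi':=w_2(K')$. The splitting principle gives $w(K\otimes K')=(1+a+\chi+\chi')^2$. So the cokernel of $b:Q\otimes K\to R$ has total class
\[
(1+\chi^2+\chi'^2)(1+\chi^2)^{-1}=1+\chi'^2 .
\]
This cokernel has rank $2$, hence $\chi'^2=0$. On the other hand $w_2=\chi+\chi'$ and $w_4=\chi\chi'$ on $\Sigma$, so that $\chi'^2=w_2\chi'+w_4$. Since $\Sigma$ bounds $B^-$, we have $\<w_4,[\Sigma]\>=0$. We conclude that
\begin{equation}\label{zero}
\<w_2\chi',[\Sigma]\>=0 .
\end{equation}

We now compute this number in another way. Over $B^-$ the form $\lambda^-$ does not vanish. Each point $s$ of the unit sphere bundle $\Theta$ of $R^+_{|B^-}$ gives a form $s+\lambda^-/|\lambda^-|$ of rank $2$. The orthogonal complements of the kernels of these forms make up a plane bundle ${\cal K}'$ over $\Theta$. On a fiber of $\Theta$ these planes are the complex lines of the complex structure defined by $\lambda^-$. So ${\cal K}'$ restricts to the tautological bundle of $\mathbb CP^1$, and $w_2({\cal K}')$ is nonzero on each fiber. Its coboundary is therefore the mod $2$ Thom class of $R^+_{|B^-}$.

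Pull this identity back by the section $\lambda^+/|\lambda^-|$ of the unit disc bundle. We find that the coboundary of $\chi'$ in $H^3(B^-,\Sigma;\mathbb Z_2)$ is the Euler class of $R^+$ relative to $\lambda^+$. Since $\lambda^+$ has no zero outside $B^-$, the image of this class in $H^3(B;\mathbb Z_2)$ is $w_3(R^+)$. As $w(\Lambda^+U)=1+w_2+w_3$, we have $w_3(R^+)=w_3+aw_2$. Hence
\[
\<w_2\chi',[\Sigma]\>=\<w_2(w_3+aw_2),[B]\>,
\]
and (\ref{zero}) contradicts (\ref{num}). \bbox

\section{The study of Hamiltonians without constraints}
We say that an admissible Hamiltonian is {\bf without constraints} if $\partial\HH/\partial p$ is decomposable at every point of $\M$. We say that $\bar p\in P(z)$ is {\bf regular} if $A(z,\bar p)$ is non degenerate.

\begin{lemm}\label{reg}
A Legendre section is a Legendre transform of a Hamiltonian without constraints if and only if it is an embedding and its values are regular.
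\end{lemm}
\pf The manifold ${\cal C}:=\{(z,\bar p)/\ \bar p\in P(z)\}$ has the same dimension as $E^*$. The differential of its projection to $E^*$ has kernel $\ker A(z,\bar p)$. A Hamiltonian without constraints gives a right inverse $\bar p\mapsto(\partial\HH/\partial p,\bar p)$ of this projection, so the points of its image are regular. Conversely, if $\sigma$ is an embedding with regular values, the projection is a diffeomorphism near the graph of $\sigma$. Let $\bar p\mapsto(z(\bar p),\bar p)$ be its inverse, and set $\HH(p):=W(z(\bar p),p)$. Since $\partial W/\partial z=0$ on ${\cal C}$, we have $d\HH=dW$ at $(z(\bar p),p)$. So $\HH$ is admissible and $\partial\HH/\partial p=z(\bar p)$. \bbox

For such a Hamiltonian $\partial\HH/\partial p$ is locally constant along the pseudofibers. By Theorem \ref{equiv}, small deformations along the pseudofibers within a level set of $\HH$ then preserve Hamiltonian $n$-curves, as in \cite[Theorem 2.3]{HK}.

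\subsection{Regular points of a pseudofiber}
Let $n,k\geq2$. We call $(n,k)$ {\bf exceptional} if one of the two integers is $2$ and the other is odd. Over $\mathbb C$ the following lemma says that the dual variety of the Grassmannian is a hypersurface. This is due to Knop and Menzel \cite{KM}; see \cite{Se} for a proof by Hessians. We include a short argument.

\begin{lemm}\label{nondeg}
If $(n,k)$ is not exceptional, $R$ contains a non degenerate form.
\end{lemm}
\pf The set of pairs with this property is symmetric. By splitting $v$ into blocks, we see that it is stable under addition in one variable when the other is fixed. It contains $(i,i)$ for all $i\geq2$, because of the form $({\rm tr}\,v)^2-{\rm tr}(v^2)$. Hence it contains all pairs of even integers.

It also contains $(3,4)$ and $(3,5)$. Let $I_\nu$ and $J_\nu$, $\nu=1,2,3$, be the skew generators of the irreducible real representations of $\mathfrak{su}(2)$ on $\R^3$ and $\R^k$. The second one has spin $j=1/2$ if $k=4$ and $j=2$ if $k=5$. The symmetric operator $-\sum I_\nu\otimes J_\nu$ belongs to $R$. By the Clebsch--Gordan formula its eigenvalues are among $j$, $-1$ and $-j-1$, so it is invertible.

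Finally $(4,5)$ is obtained from $(4,2)$ and $(4,3)$, and every integer $\geq3$ is a sum of terms equal to $3$, $4$ or $5$. \bbox

In the exceptional case write $T_z=Q\otimes U$ with $\dim Q=2$. A quadratic form on $T_z$ is determined modulo $R$ by its values on the tensors of rank one. So the {\bf symbol} $s(\eta,\xi):=A(\eta\otimes\xi,\eta\otimes\xi)$ does not depend on $\bar p\in P(z)$, and it determines the coset of $R$ described by $A$.

\begin{theo}\label{point}
Let $n,k\geq2$, let $L$ be any Lagrangian and let $z\in D$. The regular points form a dense open subset of $P(z)$, unless $(n,k)$ is exceptional and the symbol has one of the forms
\[
s=l(\eta)^2g(\xi)\qquad\hbox{or}\qquad s=\pm\,\phi(\eta,\xi)^2 ,
\]
with $l$ linear, $g$ quadratic and $\phi$ bilinear. In these two cases $P(z)$ has no regular point.
\end{theo}
\pf Since $\det A$ is a polynomial on $P(z)$, it suffices to decide whether one regular point exists. In the non exceptional case we add to $A$ a large multiple of the form of Lemma \ref{nondeg}.

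In the exceptional case write $s=s_{11}(\xi)\eta_1^2+2s_{12}(\xi)\eta_1\eta_2+s_{22}(\xi)\eta_2^2$ and set $\Delta:=s_{11}s_{22}-s_{12}^2$. The elements of $R$ correspond to skew forms on $U$, and all of these have a kernel. Suppose that $\Delta(\xi)\neq0$ for some $\xi$. Choose $\lambda\in R$ with $\ker\hat\lambda=Q\otimes\xi$. The coefficient of $t^{nk-2}$ in $\det(A+t\hat\lambda)$ is a nonzero multiple of $\Delta(\xi)$, so there are regular points.

Suppose now that $\Delta$ vanishes identically. If $s_{11}=0$, then $s_{12}=0$ and $s$ has the first form. Otherwise write $s_{12}/s_{11}=f_2/f_1$ in lowest terms, with $f_1$ and $f_2$ homogeneous of the same degree. Since $s_{22}=s_{11}f_2^2/f_1^2$ is a polynomial, $f_1^2$ divides $s_{11}$, and
\[
s=(s_{11}/f_1^2)\,(f_1\eta_1+f_2\eta_2)^2 .
\]
This is the first form if $\deg f_1=0$, and the second form if $\deg f_1=1$.

It remains to see that $A$ is always degenerate for these symbols. In the first case $A=l^2\otimes g+\hat\lambda$ with $\lambda\in R$. Its kernel contains $\eta\otimes\xi$ whenever $l(\eta)=0$ and $\xi$ lies in the kernel of the skew form $\lambda$. In the second case $A=\pm\phi\otimes\phi+\hat\lambda$ has rank at most $1+(nk-2)$. \bbox

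The proof of \cite[Proposition 1]{KS} takes for granted that $A$ can be made invertible as soon as $k\geq2$. Theorem \ref{point} shows that the exceptional pairs must be excluded there. For instance $A$ is never invertible if $L$ is affine in $v$ and $(n,k)=(2,3)$. Theorem \ref{main} covers these Lagrangians as well.

\subsection{Global Hamiltonians without constraints}
Let $\omega$ be decomposable, and suppose that $R$ has a section $\lambda$ such that $\hat\lambda$ is everywhere invertible. Then condition (a) holds with $b=0$. Along the embedding built in Proposition \ref{crit} we have $A=t\hat\lambda-\partial^2L$, which is invertible by (\ref{dom}). So Lemma \ref{reg} applies. Conversely, suppose that $L=0$ has a Legendre section over $D$ with regular values. Its Hessian $A$ at $v=0$ is then an everywhere invertible section of $R$. Together with Lemma \ref{nondeg}, this proves the following.

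\begin{theo}\label{free}
Let $\omega$ be decomposable. The following are equivalent:
\begin{enumerate}
\item[(i)] every Lagrangian on $(\N,\omega)$ has a Hamiltonian without constraints which has a Legendre transform over the whole of $D$;
\item[(ii)] the bundle $\Lambda^2S\otimes\Lambda^2V^*$ has a section which is everywhere non degenerate as a quadratic form on ${\rm Hom}(S,V)$.
\end{enumerate}
For maps $\R^n\to\R^k$ these conditions hold if and only if $n,k\geq2$ and $(n,k)$ is not exceptional.
\end{theo}

\end{document}
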